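\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,top=3cm,bottom=3cm,inner=2.5cm,outer=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\hypersetup{pdfborder={0 0 0}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\newcommand{\di}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\mor}[1]{[\![#1]\!]}
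\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Loc}{Loc}

\begin{document}

\noindent{\LARGE\bf The Sharp Adiabatic Limit of Equilibrium States for Interacting Fermi Fields\par}

\vspace*{0.3cm}
\noindent{\large\bf Optimal Rates, Uniqueness and the Massless Ground State\par}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract}\ \
We study the removal of the space cutoff from the perturbative equilibrium states of a Dirac field of mass $m\ge0$ at inverse temperature $\beta\le\infty$, for an arbitrary even local polynomial interaction. Let $\kappa=(m^2+\pi^2/\beta^2)^{1/2}$. If $\kappa>0$, a cutoff at distance $R$ produces an error $e^{-2\kappa R}$ up to powers of $R$, even for external potentials of polynomial growth. At positive temperature the limit is the unique even tempered KMS state. For the massless ground state, $\kappa=0$, we take couplings that are constant up to a Coulomb tail and time ordered products with the usual scaling. We prove that the adiabatic limit exists at all orders if and only if the constant part of the interaction has no bilinear term without derivatives. The error is then $R^{-3}$ up to logarithms, and the adiabatic and zero temperature limits commute. The exponent $2\kappa$, the power $R^{-3}$ and the Coulomb decay are optimal. For general bounded couplings, a local bilinear counterterm always makes the limit exist.

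\section{Introduction}

Thermal equilibrium of an infinite quantum system is expressed by the KMS condition, and the equilibrium state of a locally perturbed dynamics is given by Araki's expansion \cite{Ara}. Fredenhagen and Lindner \cite{FL} brought this expansion into perturbative algebraic quantum field theory for the massive scalar field. They multiply the interaction by a switch-on function $\chi(t)$ and a space cutoff $h(\bx)$, construct the state for compactly supported $h$, and then take the adiabatic limit $h\to1$. Massless scalar fields at positive temperature were treated in \cite{DHP}.

Galanda \cite{Gal} extended the construction to the Dirac field, with interactions $(\overline\psi\psi)^n$ and $(\overline\psi\gamma^\mu P_\mu(\bx)\psi)^n$, $P$ bounded. He obtains the adiabatic limit for $m>0$ from exponential clustering, and for $m=0$, $\beta<\infty$ from a decay $|\bx|^{-3}$ of each line of a graph. His summary statement \cite[Theorem 1.1]{Gal} is phrased for all $m$ and $\beta$, but the detailed theorems leave out the massless ground state. That case appears in \cite[Remark 4.1]{Gal}, where the limit is asserted, by counting lines, for $n>1$, and for $n=1$ if $P=O(|\bx|^{-1})$. For $n>1$ the count is not sufficient. From the second order on, the generator of the interacting dynamics contains bilinear terms. A cycle through the observable and three such vertices has four lines, hence a decay of degree $12$ against $12$ integration variables. Convergence therefore depends on a cancellation.

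In this paper we prove this cancellation, determine when it fails, and find the optimal rate of convergence for all $m$ and $\beta$. We write $\omega^{\beta,h}$ for the state with cutoff $h$, and $h_R$ for cutoffs equal to $1$ on the ball of radius $R$. By a \emph{mass term} we mean any hermitian bilinear expression without derivatives, such as $\overline\psi\psi$ or $\overline\psi\gamma^\mu\psi$. The following statement collects Theorems \ref{thm:unique}, \ref{thm:gap}, \ref{thm:exist}, \ref{thm:iff} and Proposition \ref{prop:sharp}.

\begin{thm}\label{thm:main}
Let $\cL_I$ be an even hermitian polynomial in the Dirac field and its derivatives, with coefficients that are smooth functions of $\bx$. Bounds on the coefficients are required of all their derivatives as well. Put $\kappa=\sqrt{m^2+\pi^2/\beta^2}$. The following holds in the sense of formal power series.
\begin{itemize}
\item[(a)] Let $\kappa>0$ and let the coefficients be polynomially bounded. Then $\omega^{\beta,h_R}$ converges to an equilibrium state $\omega^{\beta,1}$, and for every observable $A$
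\[
|\omega^{\beta,h_R}(A)-\omega^{\beta,1}(A)|\le CR^Ce^{-2\kappa R}.
\]
The exponent $2\kappa$ is optimal. For $\beta<\infty$ there is no other even tempered KMS state.
\item[(b)] Let $m=0$, let the time ordered products scale almost homogeneously, and let the coefficients be constant up to $O(|\bx|^{-1})$. The ground state has an adiabatic limit at all orders if and only if the constant part of $\cL_I$ contains no mass term. In that case the limit $\omega^{\infty,1}$ is a ground state, and for large $\Lambda=\min(R,\beta)$
\[
|\omega^{\beta,h_R}(A)-\omega^{\infty,1}(A)|\le C\Lambda^{-3}(\log\Lambda)^C .
\]
The power $R^{-3}$ is optimal, and $|\bx|^{-1}$ cannot be replaced by $|\bx|^{-s}$ for any $s<1$.
\item[(c)] Let $m=0$, with bounded coefficients and any choice of time ordered products. There is a mass counterterm with bounded smooth coefficients after whose addition the limit exists, is a ground state and obeys the estimate in (b).
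\end{itemize}
\end{thm}

Thus the massless ground state exists for $(\overline\psi\psi)^n$ with $n\ge2$. For $\overline\psi\psi$ its fifth order grows like $R^2$, so \cite[Theorem 1.1]{Gal} does need a restriction at $\kappa=0$.

The criterion in (b) is the one suggested by infrared power counting. Lowenstein \cite{Low} constructed Green functions for vertices of infrared dimension at least four. Duch \cite{Duch} proved the weak adiabatic limit of vacuum Wightman and Green functions for a large class of massless models, and showed at second order that a correct mass normalization is necessary. His limit concerns the free vacuum and a dilated spacetime cutoff. Ours concerns equilibrium states of a static interaction, whose cutoff may have a boundary layer of fixed width. It is uniform in the temperature, and the obstruction is detected at whatever order it first occurs. For lattice Weyl fermions, convergent expansions with a bilinear counterterm are given in \cite{Mas,GMP}. Concerning (a), the screening mass $2\kappa$ of free fermion bilinears is familiar in thermal field theory \cite{FF}, and Matsubara frequencies were introduced into the expansion of \cite{FL} in \cite{BDP}. Steinmann \cite{Ste} proved a uniqueness theorem for perturbative thermal Wightman functions of a scalar field.

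Our main tool for $\kappa=0$ is Polchinski's flow equation \cite{Pol,KK}, with norms and a localization operator modelled on \cite{BS}. That boundary terms gain one power of the scale is known from \cite{Ant,AGG}; we implement this with a Morrey norm, which also accommodates Coulomb tails. We then compute the leading divergence caused by a generated mass and show that it cannot vanish for all cutoffs. Comparing this divergence with its rescaled version proves that no mass is generated.

All results are order by order. We do not claim uniqueness of ground states, nor optimality of the power $\beta^{-3}$ or of the logarithms. For inhomogeneous couplings outside the class in (b), we do not decide when the counterterm in (c) can be omitted.

Section \ref{sec:paqft} fixes the framework. Section \ref{sec:compact} treats spatially compact interactions and uniqueness, and Section \ref{sec:limit} the adiabatic limit. In Section \ref{sec:response} a linear response computation shows that the rates are attained. The flow estimates and two technical lemmata are proved in the appendices.

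\section{Perturbative Algebraic Quantum Field Theory of the Dirac Field}\label{sec:paqft}

We put $\hbar=1$ and $\jb{x}=(1+|x|^2)^{1/2}$. We write $B(\bx,r)$ for closed balls in $\R^3$ and $B_r=B(0,r)$, always with $r\ge1$. Estimates on formal power series are meant for each coefficient, and the constants $c,C$ may depend on the order.

\subsection{Algebra of Wick Polynomials}

In a Majorana representation write $\psi=(\Phi'+i\Phi'')/\sqrt2$. The eight components of $\Phi=(\Phi',\Phi'')$ are hermitian and satisfy
\[
i\partial_t\Phi=H\Phi,\qquad H=-i\ba\cdot\nabla+m\gamma^0,\qquad [\Phi_a(0,\bx),\Phi_b(0,\by)]_+=\delta_{ab}\delta(\bx-\by).
\]
Here $\alpha_1,\alpha_2,\alpha_3,\gamma^0$ are anticommuting hermitian $8\times8$ matrices of square one, the $\alpha_j$ real and $\gamma^0$ imaginary. A mass term is $\frac12\Phi M\Phi$ with $M=M^\dagger=-M^T$. For instance $\overline\psi\psi=\frac12\Phi\gamma^0\Phi$.

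Let $\A$ be the $*$-algebra of finite sums $A=\sum_p\int w_p\,\wick{\Phi(x_1)\cdots\Phi(x_p)}$ on the vacuum Fock space, where $w_p$ is a compactly supported distribution whose wave front set avoids $\overline V_+^{\,p}\cup\overline V_-^{\,p}$. This is the algebra of microcausal Wick polynomials, taken modulo the free field equation. Solving that equation gives
\[
A=\sum_pA_p\big(\wick{\Phi(0,\cdot)^{\otimes p}}\big)
\]
with unique antisymmetric compactly supported distributions $A_p$ on $(\R^3)^p$. We say that $A$ is \emph{localized} in $B\subset\R^3$ if $\supp A_p\subset B^p$ for all $p$. An even element commutes with every element localized in a disjoint set.

Let $\Pi_\pm(\bq)$ be the spectral projections of $\ba\cdot\bq+m\gamma^0$. For signs $\epsilon_1,\dots,\epsilon_p$, let $\hat A^\epsilon_p(\bq_1,\dots,\bq_p)$ be the value of $A_p$ on $\bigotimes_j\Pi_{\epsilon_j}(\bq_j)e^{i\bq_j\cdot\bx_j}$, and let $\bq_\pm$ collect the $\bq_j$ with $\epsilon_j=\pm$. For every $N$ there are $C,N'\ge0$ with
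\begin{equation}\label{eq:E}
|\hat A^\epsilon_p(\bq)|\le C\jb{\bq_+}^{-N}\jb{\bq_-}^{N'}.
\end{equation}
Indeed, the left side is bounded by $|\hat w_p|$ on the mass shell. The function $\hat w_p$ is polynomially bounded and decays rapidly in a conic neighbourhood of $\overline V_\pm^{\,p}$. That neighbourhood contains the on-shell momenta when $\jb{\bq_-}/\jb{\bq_+}$ is small.

\begin{defn}
A set $\B\subset\A$ is \textbf{bounded} if its elements have bounded degree and satisfy \eqref{eq:E} with $C,N'$ depending only on $N$. A linear functional $\sigma$ on $\A$ is \textbf{tempered} if for each bounded $\B$ there is $C$ such that $|\sigma(A)|\le Cr^C$ for all $A\in\B$ localized in $B_r$. It is \textbf{even} if it vanishes on odd elements.
\end{defn}

The spacetime translates of a bounded set form a bounded set, because translations multiply $\hat A_p^\epsilon$ by a phase. Products of bounded sets are bounded by Lemma \ref{lem:uv}.

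\subsection{Free Dynamics and its Equilibrium States}

Let $\tau_t$ be the free dynamics, $\omega^\beta$ its quasifree KMS state and $\omega^\infty$ the vacuum. The map $\tau_t$ enlarges localization radii by at most $|t|$. Euclidean points are written $x=(u,\bx)$. We put $\E_\beta=(\R/\beta\mathbb Z)\times\R^3$ and $\E_\infty=\R^4$, and $|x|$ is the distance from the origin in $\E_\beta$. For $0<u'-u<\beta$,
\[
\omega^\beta\big(\tau_{iu}\Phi_a(0,\bx)\,\tau_{iu'}\Phi_b(0,\bx')\big)=G^\beta_{ab}(x-x'),
\]
where $G^\beta$ is the antiperiodic fundamental solution of $H-\partial_u$. Explicitly, $G^\infty$ is the kernel of $(H+\partial_u)(m^2-\Delta_{\R^4})^{-1}$ and
\begin{gather}
G^\beta(x)=\sum_{j\in\mathbb Z}(-1)^jG^\infty(u+j\beta,\bx)=\frac1\beta\sum_{\nu\in\frac\pi\beta(2\mathbb Z+1)}e^{i\nu u}\hat G_\nu(\bx),\label{eq:images}\\
\hat G_\nu(\bx)=\frac{e^{-E_\nu|\bx|}}{4\pi|\bx|}\Big(i\nu+m\gamma^0+i\Big(E_\nu+\frac1{|\bx|}\Big)\frac{\ba\cdot\bx}{|\bx|}\Big),\qquad E_\nu=\sqrt{m^2+\nu^2}.\label{eq:resolvent}
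\end{gather}
Thus $\hat G_\nu$ is the kernel of $(H-i\nu)^{-1}$. The function $G^\infty$ is smooth away from $0$. It is homogeneous of degree $-3$ if $m=0$, and it is $O(e^{-m|x|})$ at infinity, with all derivatives, if $m>0$. Hence, for $|x|\ge\frac12$ and every multi-index $I$,
\begin{equation}\label{eq:decay}
|\partial^IG^\beta(x)|\le C_I\varphi(|x|),\qquad\text{where}\quad\varphi(d)=e^{-\kappa d}\quad\text{or}\quad\varphi(d)=\jb d^{-2}e^{-md/2}.
\end{equation}
For $\beta<\infty$, the first choice follows from the frequency sum, since $E_\nu\ge\kappa$. The second follows from the sum over $j$, and its constants are uniform in $1\le\beta\le\infty$.

\subsection{Interactions}

An \emph{interaction} is a series $\cL=\sum_{n\ge1}\lambda^n\cL_n$. Each $\cL_n$ is an even hermitian polynomial in $\Phi$ and its derivatives, without field independent term, whose coefficients are smooth functions of $\bx$ with polynomially bounded derivatives. Theorem \ref{thm:main} concerns $\cL=\lambda\cL_I$; the higher terms leave room for counterterms. We call $\cL$ \emph{constant} if its coefficients are constant. We call it \emph{bounded}, respectively a \emph{Coulomb tail}, if the coefficients and all their derivatives are $O(1)$, respectively $O(\jb\bx^{-1})$.

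We use Epstein--Glaser time ordered products \cite{EG,Due}. They are graded symmetric, translation covariant, unitary and causally factorizing. They reduce to Wick ordering for one argument, and they have a Wick expansion with numerical distributions $\mathsf t$. For $m=0$ they \emph{scale almost homogeneously} if each $\rho^{D}\mathsf t(\rho\,\cdot)$ is a polynomial in $\log\rho$. Here $D$ is the total dimension of the arguments, counting $\frac32$ for a field and $1$ for a derivative. This standard normalization condition is assumed only where stated.

A family of cutoffs $h\in C^\infty(\R^3;[0,1])$ is \emph{regular} if, uniformly in $h$,
\begin{equation}\label{eq:regular}
\int_{B(\bz,r)}|\partial^Ih|\,\di\bx\le C_Ir^2\qquad(I\ne0,\ \bz\in\R^3,\ r\ge1).
\end{equation}
By the Sobolev inequality each derivative is then uniformly bounded. An \emph{adiabatic family} is a regular family $h_R\in C_0^\infty$ with $h_R=1$ on $B_R$. Examples are the dilated families $h_R=g(\cdot/R)$, and the van Hove families, for which $\supp h_R\subset B_{R+1}$ and each derivative is uniformly bounded. Bounds on derivatives are natural here, because time ordered products differentiate the couplings.

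Let $\chi$ be real and smooth, with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ near $[0,\infty)$. Put
\[
\cL_h=\sum_n\lambda^nh^n\cL_n,\qquad V=\int\chi(t)\cL_h\,\di^4x,
\]
and let $R_V$ be the Bogoliubov map, which assigns to a local field $F$ the retarded interacting field. For $h\in C_0^\infty$ we use two consequences of causal factorization, see \cite[Theorem 1 and Proposition 2]{FL} and \cite[Section 2.3]{Gal}. First, the interacting dynamics is $\tau^h_t=\operatorname{Ad}U(t)\circ\tau_t$, for a unitary cocycle $U$ with generator
\[
K=\int\cK(\bx)\,\di\bx,\qquad\cK(\bx)=-\int\dot\chi(t)\,R_V\big(\cL_h(t,\bx)\big)\,\di t .
\]
For $t\ge0$, and similarly for $t<0$, this gives
\begin{equation}\label{eq:dyson}
\tau_t^h(A)=\sum_{n\ge0}i^n\int_{0\le t_1\le\dots\le t_n\le t}[\tau_{t_1}K,[\dots,[\tau_{t_n}K,\tau_tA]\dots]]\,\di t_1\cdots\di t_n .
\end{equation}
Second, for another switch-on function $\chi'$ there is an even unitary $W\in\A[[\lambda]]$ with
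\begin{equation}\label{eq:W}
U'(t)=W^{-1}U(t)\tau_t(W),\qquad R_{V'}(F)=W^{-1}R_V(F)W\quad\text{if }\supp F\subset\{t\ge0\}.
\end{equation}

\begin{lem}\label{lem:K}
Each coefficient of $\cK(\bx)$ is an even hermitian element of $\A$ localized in $B(\bx,2)$. It is a finite sum of terms multilinear in coefficient functions $g_0,\dots,g_j$ of $\cL_h$. Each term lies in $\prod_i\|g_i\|_{C^{N_0}(B(\bx,2))}\cdot\B$, where $N_0$ and the bounded set $\B$ do not depend on $\bx$ or on the $g_i$.
\end{lem}
\begin{proof}
Hermiticity follows from unitarity. By the Wick expansion the terms are, with $x=(t,\bx)$,
\[
g_0(\bx)\int\di t\,\dot\chi(t)\int\di y\;\mathsf r(y_1,\dots,y_j)\prod_{i=1}^j\chi(t+y_i^0)g_i(\bx+\by_i)\;\wick{O_0(x)O_1(x+y_1)\cdots O_j(x+y_j)},
\]
where the $O_i$ are monomials and $\mathsf r$ is a distribution supported in $\overline V_-^{\,j}$. All fields sit at times in $[-1,0]$ and within distance $1$ of $\bx$, which gives the localization. Only a compact set of $y$ matters, and there $\mathsf r$ has a finite order $N_0$. Integration by parts in $t$ differentiates only $\chi$. It bounds the Fourier transform of the kernel by
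\[
C_N\jb{\textstyle\sum_lk_l^0}^{-N}\jb k^{N_1}\prod_i\|g_i\|_{C^{N_0}(B(\bx,2))}
\]
for all $N$, with $N_1$ independent of $N$. This implies both the wave front set condition and \eqref{eq:E}.
\end{proof}

At a given order, only points $|\bx|\le C\jb t$ contribute to \eqref{eq:dyson}. So $\tau_t^{h_R}(A)$ is eventually independent of $R$, and this defines the dynamics $\tau^1_t$ without cutoff. Moreover, for fixed $A,A'\in\A$ and uniformly over a regular family, at each order there is a bounded set $\B$ with
\begin{equation}\label{eq:growth}
A\,\tau_t^h(A'),\ \tau_t^h(A')A\ \in\ \jb t^C\B,\quad\text{both localized in }B_{C\jb t}.
\end{equation}
The same holds for difference quotients in $t$. Correlation functions of tempered functionals are therefore continuous and polynomially bounded.

\section{Equilibrium States of the Interacting Field}\label{sec:compact}

A \emph{state} is a normalized hermitian series $\omega=\sum\lambda^n\omega_n$ of functionals, extended $\mathbb C[[\lambda]]$-linearly, such that the first non-zero coefficient of $\omega(A^*A)$ is positive and of even order.

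\begin{defn}
Consider the functions $f(t)=\int e^{-itE}\tilde f(E)\,\di E$ with $\tilde f\in C_0^\infty(\R)$. A tempered state $\omega$ is a \textbf{KMS state} for $\tau^h$ if, for all such $f$ and all $A,A'\in\A$,
\begin{equation}\label{eq:KMS}
\int f(t)\,\omega\big(A\tau^h_t(A')\big)\di t=\int f(t+i\beta)\,\omega\big(\tau^h_t(A')A\big)\di t .
\end{equation}
It is a \textbf{ground state} if it is invariant and the left side vanishes whenever $\supp\tilde f\subset(-\infty,0)$.
\end{defn}

Condition \eqref{eq:KMS} is the usual analyticity in a strip, with polynomial growth allowed at each order. With $A=1$ it implies invariance. For $h\in C_0^\infty$ and $\beta<\infty$, the functional
\begin{equation}\label{eq:araki}
\omega^{\beta,h}(A)=\frac{\omega^\beta(AU(i\beta))}{\omega^\beta(U(i\beta))}=\sum_{n\ge0}(-1)^n\int_{0\le u_1\le\dots\le u_n\le\beta}\omega^{\beta,\mathcal T}(A\otimes\tau_{iu_1}K\otimes\dots\otimes\tau_{iu_n}K)\,\di^nu
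\end{equation}
is normalized and hermitian and satisfies the KMS condition; $\mathcal T$ denotes truncation. This is \cite[Theorem 2 and Proposition 3]{FL} and, for fermions, \cite[Theorem 3.1 and Remark 3.1]{Gal}. The only property of the interaction used there is that $K$ is an even hermitian element of $\lambda\A[[\lambda]]$.

We rewrite \eqref{eq:araki} in terms of graphs. A \emph{Euclidean functional} is a finite sequence $F=(F_p)$ of antisymmetric compactly supported distributions on $(\R^4)^p$, regarded as a polynomial in a Grassmann field $\Psi$. For $\beta<\infty$ it is evaluated only on functions antiperiodic in each argument. For even $A\in\A$, let $A[u]$ be the functional with kernels $A_p$ placed at time $u$, and write $\cK(x)=\cK(\bx)[u]$. Let $\cC^\beta(F_0,\dots,F_n)$ be the sum of all complete Wick contractions with connected graph. Lines between different vertices carry $G^\beta$, and lines from a vertex to itself carry the smooth function $G^\beta-G^\infty$. The state vanishes on odd elements, and for even $A$ Wick's theorem gives
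\begin{equation}\label{eq:graphs}
\omega^{\beta,h}(A)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{\E_\beta^n}\cC^\beta\big(A[0],\cK(x_1),\dots,\cK(x_n)\big)\,\di x_1\cdots\di x_n .
\end{equation}

\begin{prop}\label{prop:graph}
Let $A_0,\dots,A_n$ be even elements of a bounded set, localized in balls $B^{(j)}$ of radius at most $r$, and let $u_0,\dots,u_n$ be distinct modulo $\beta$. For either choice of $\varphi$ in \eqref{eq:decay}, each graph in $\cC^\beta(A_0[u_0],\dots,A_n[u_n])$ is bounded by
\[
Cr^C\prod_l\varphi(d_l).
\]
Here $d_l$ is the distance in $\E_\beta$ between the sets $\{u_j\}\times B^{(j)}$ joined by the line $l$. For the second choice, $C$ is uniform in $1\le\beta\le\infty$.
\end{prop}
\begin{proof}
For $\beta<\infty$, cut the circle at the largest gap between the $u_j$, as in \cite{FL}. Since the vertices are even, the value of the graph does not change, and now $|u_i-u_j|\le\beta n/(n+1)$. On this range $G^\beta-G^\infty$ has bounded derivatives by \eqref{eq:images}, uniformly for $\beta\ge1$. Write each line between different vertices with $d_l\le1$ as $G^\infty+(G^\beta-G^\infty)$ and expand. Apply Lemma \ref{lem:uv} to the resulting lines $G^\infty$, taking the product of all other lines as the test function. Lines with $d_l>1$ are estimated by \eqref{eq:decay}.
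\end{proof}

For $h\in C_0^\infty$ the points $\bx_j$ in \eqref{eq:graphs} stay in a compact set, and $\jb d^{-2}$ is integrable in the times along a spanning tree. So \eqref{eq:graphs} defines a tempered functional for all $\beta\le\infty$. By dominated convergence $\omega^{\infty,h}=\lim_{\beta\to\infty}\omega^{\beta,h}$. We say that \emph{the adiabatic limit exists} if every coefficient of $\omega^{\beta,h_R}(A)$ converges, for all $A\in\A$ and all adiabatic families.

\begin{thm}\label{thm:unique}
Let $\beta<\infty$, and let $h\in C_0^\infty$ or $h=1$. There is at most one even tempered KMS state for $\tau^h$.
\end{thm}
\begin{proof}
Suppose there are two, and let $\sigma$ be the first non-zero coefficient of their difference. It is even and tempered, $\sigma(1)=0$, and it satisfies \eqref{eq:KMS} for the free dynamics. We use the familiar argument for the CAR algebra, which needs no positivity.

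Assume that $\sigma$ vanishes on products of at most $2j-2$ smeared fields. Let $A$ be a product of $2j-1$ smeared fields, let $A'$ be one more, and put $F(t)=\sigma(A\tau_tA')$. The anticommutator of $A$ and $\tau_tA'$ has degree at most $2j-2$, so $\sigma(\tau_t(A')A)=-F(t)$. Hence $\int(f(t)+f(t+i\beta))F(t)\di t=0$. Multiplication by $1+e^{\beta E}$ is a bijection of $C_0^\infty(\R)$, so $F=0$. By induction $\sigma$ vanishes on all polynomials in smeared fields.

Temperedness makes $\sigma$ continuous on smooth kernels with support in a fixed compact set, so it vanishes on them. Finally, let $A_\varepsilon$ arise from $A\in\A$ by mollifying the $w_p$ at scale $\varepsilon\le1$. This multiplies $\hat w_p(k)$ by $1+O(\varepsilon|k|)$. The elements $(A_\varepsilon-A)/\varepsilon$ thus form a bounded, uniformly localized set. Therefore $\sigma(A)=\lim\sigma(A_\varepsilon)=0$, a contradiction.
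\end{proof}

By \eqref{eq:W}, $\omega^{\beta,h}\circ\operatorname{Ad}W$ is an even tempered KMS state for the dynamics built with $\chi'$. It is therefore the state \eqref{eq:araki} built with $\chi'$. Letting also $\beta\to\infty$, we recover a property stated in \cite{DHP,Gal}: for $h\in C_0^\infty$, $\beta\le\infty$ and $\supp F\subset\{t\ge0\}$,
\begin{equation}\label{eq:chi}
\omega^{\beta,h}(R_V(F))\ \text{ does not depend on }\chi .
\end{equation}

\begin{lem}\label{lem:closure}
If $\beta<\infty$ and the $\omega^{\beta,h_R}$ are uniformly tempered and converge, their limit $\omega^{\beta,1}$ is a KMS state for $\tau^1$. If the $\omega^{\beta,1}$ are uniformly tempered for large $\beta$ and converge as $\beta\to\infty$, their limit is a ground state.
\end{lem}
\begin{proof}
By \eqref{eq:growth} and dominated convergence, \eqref{eq:KMS} passes to the limit $R\to\infty$. If $\supp\tilde f\subset(-\infty,0)$, then $f(\cdot+i\beta)\to0$ in Schwartz space as $\beta\to\infty$, which gives the ground state condition. Normalization, hermiticity and invariance pass to limits.

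For positivity it suffices that the zeroth order, $\omega^\beta$ or $\omega^\infty$, is faithful on $\A$. For $\beta<\infty$, normal order $A$ with respect to $\omega^\beta$. Then $\omega^\beta(A^*A)$ is a sum of squared norms of the kernels, defined by tensor powers of the strictly positive multiplier $(1+e^{-\beta H})^{-1}$. For $\beta=\infty$, faithfulness on compactly localized elements follows from the Reeh--Schlieder theorem and graded locality \cite{SW}.
\end{proof}

\section{Adiabatic Limit}\label{sec:limit}

\subsection{KMS States and the Massive Ground State}

\begin{thm}\label{thm:gap}
Let $\kappa>0$ and let $\cL$ be any interaction. Formula \eqref{eq:graphs} with $h=1$ defines an even tempered KMS state for $\tau^1$, or a ground state if $\beta=\infty$. For every adiabatic family and every $A\in\A$,
\[
|\omega^{\beta,h_R}(A)-\omega^{\beta,1}(A)|\le CR^Ce^{-2\kappa R}.
\]
\end{thm}
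\begin{proof}
Let $A$ be an even element of a bounded set, localized in $B_r$, and put $X=\max_j|x_j|$. Every graph in \eqref{eq:graphs} is connected and has even degrees, so it has an Euler circuit. Hence two edge-disjoint paths join the vertex $A$ to a vertex with $|x_j|=X$. Along each of them $\sum d_l\ge X-r-C$. By Lemma \ref{lem:K} and Proposition \ref{prop:graph}, the integrand is bounded by
\[
Cr^C\jb X^Ce^{-2\kappa\max(X-r,0)},
\]
uniformly in $h=h_R$ and $h=1$. Its integral is at most $Cr^C$, so the functionals are uniformly tempered. The integrands for $h_R$ and for $1$ agree when $X\le R-2$, which gives the rate.

For $m>0$, the second choice in \eqref{eq:decay} gives the same bound with $m$ in place of $2\kappa$, uniformly in $\beta\ge1$. So the $\omega^{\beta,1}$ are uniformly tempered and converge to $\omega^{\infty,1}$. Lemma \ref{lem:closure} concludes the proof.
\end{proof}

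\subsection{The Massless Ground State: Existence}

For the rest of this section $m=0$. Fix a radial $\theta\in C_0^\infty(\R^4;[0,1])$ with $\theta=1$ for $|x|\le\frac12$ and $\theta=0$ for $|x|\ge1$. For $L\ge1$ put $G^\infty_L(x)=\theta(x/L)G^\infty(x)$, and let $G_L^\beta$ be its alternating sum over images as in \eqref{eq:images}. Define the functional $\cC^\beta_L(F_0,\dots,F_n)$ like $\cC^\beta$, with $G_L^\beta$ in place of $G^\beta$ and with uncontracted legs allowed. For even $A$ put
\begin{align*}
a_L&=\sum_{n\ge0}\frac{(-1)^n}{n!}\int\cC_L^\beta\big(A[0],\cK(x_1),\dots,\cK(x_n)\big)\di x_1\cdots\di x_n,\\
v_1(x)&=\sum_{n\ge1}\frac{(-1)^{n-1}}{n!}\int\cC_1^\beta\big(\cK(x),\cK(x_2),\dots,\cK(x_n)\big)\di x_2\cdots\di x_n .
\end{align*}
The lines have finite range, so these expressions make sense for $h=1$ too. Let $a_{L,0}$ be the field independent part of $a_L$. The $G_L^\beta$ obey the second bound in \eqref{eq:decay} uniformly in $L$, and $G^\beta-G_L^\beta\to0$ uniformly with all derivatives. Hence, by the proof of Proposition \ref{prop:graph},
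\begin{equation}\label{eq:limitL}
\omega^{\beta,h}(A)=\lim_{L\to\infty}a_{L,0}\qquad(h\in C_0^\infty).
\end{equation}

Let $\Delta_L$ contract one pair of legs with the smooth function $\dot G_L=\partial_LG^\beta_L$, and put $\Gamma_L(F,F')=\Delta_L(FF')-(\Delta_LF)F'-F\Delta_LF'$. We define $v_L(x)$, modulo field independent terms, by the first of the flow equations
\begin{align}
\partial_Lv_L(x)&=\Delta_Lv_L(x)-\frac12\int_{\E_\beta}\Gamma_L\big(v_L(x),v_L(y)\big)\di y,\label{eq:flowv}\\
\partial_La_L&=\Delta_La_L-\int_{\E_\beta}\Gamma_L\big(a_L,v_L(y)\big)\di y.\label{eq:flowa}
\end{align}
These equations are \emph{triangular}: at order $n$ and degree $p$, the right side involves only lower orders, and order $n$ at degree $p+2$. They are therefore uniquely solvable.

To verify \eqref{eq:flowa}, put $\mathcal V_L=\sum_{n\ge1}\frac{(-1)^{n-1}}{n!}\int\cC_L^\beta(\cK(x_1),\dots,\cK(x_n))$. When a connected graph is differentiated in $L$, the differentiated line either lies on a cycle or splits the graph in two. This gives $\partial_La_L=\Delta_La_L-\Gamma_L(a_L,\mathcal V_L)$ and $\partial_L\mathcal V_L=\Delta_L\mathcal V_L-\frac12\Gamma_L(\mathcal V_L,\mathcal V_L)$. By uniqueness $\mathcal V_L=\int v_L(x)\di x$, the integral being locally finite.

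By an \emph{initial density} we mean a measurable family of even functionals $v_1(x)=O(\lambda)$ whose coefficients have bounded degree and are supported within distance $c$ of $x$. Then $v_L(x)$ is supported within distance $cL$ of $x$. If $A$ is localized in $B_r$, then $a_L$ is supported within distance $r+cL$ of the origin, and it depends only on $a_1$ and on the $v_1(x)$ with $|x|\le r+cL$. For $w(x)=\sum\lambda^nw_n(x)$ we write $w^h(x)=\sum\lambda^nh(\bx)^nw_n(x)$.

Fix $N\ge1$ large enough for the orders and the bounded set under consideration. For a function $f$ of $p$ points, a functional $F$ and a family $w(x)$ of functionals, put
\begin{gather*}
|f|_L=\max_{|I_1|,\dots,|I_p|\le N}L^{\frac{3p}2+\sum|I_j|}\,\|\partial_1^{I_1}\cdots\partial_p^{I_p}f\|_\infty,\qquad\|F_p\|_L=\sup_{|f|_L\le1}|F_p(f)|,\qquad\|F\|_L=\sum_{p\ge2}\|F_p\|_L,\\
\mor w_L=\sup_{z\in\R^4,\ \ell\ge L}\Big(\frac L\ell\Big)^3\int_{|x-z|\le\ell}\|w(x)\|_L\,\di x .
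\end{gather*}
The sup norm includes the maximum over spinor components. We write $X\lesssim Y$ for $X\le C(1+\log L)^CY$. The first proposition defines the mass generated by an interaction.

\begin{prop}\label{prop:mass}
Let $\cL^0$ be bounded, and let $\bar v$ be its initial density for $h=1$, $\beta=\infty$. There are smooth matrix functions $\sM_n=\sM_n^\dagger=-\sM_n^T$ of $\bx$, bounded with all derivatives, such that the solution of \eqref{eq:flowv} with
\[
v_1^\flat=\bar v-\sm,\qquad\sm(x)=\tfrac12\sum_n\lambda^n\,\Psi(x)\sM_n(\bx)\Psi(x),
\]
satisfies $\sup_x\|v^\flat_L(x)\|_L\lesssim L^{-4}$. The function $\sM_n$ depends polynomially on the first $n$ coefficients of $\bar v$, and it is constant if $\cL^0$ is. Adding $\frac12\lambda^n\Phi M(\bx)\Phi$ to $\cL^0$ replaces $\sM_n$ by $\sM_n-M$.
\end{prop}

\begin{prop}\label{prop:flow}
Let $\cL=\cL^0+\cQ$, with $\cL^0$ as above and $\cQ$ a Coulomb tail. The following holds uniformly for $h$ in a regular family and for even $A$ in a bounded set, localized in $B_r$.
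\begin{itemize}
\item[(i)] $|a_{1,0}|+\|a_1\|_1\le Cr^C$ for $1\le\beta\le\infty$, and $\mor{v_1-(v_1^\flat)^h-\sm^h}_1\le C$ for $\beta=\infty$.
\item[(ii)] Let $\beta=\infty$. Solve \eqref{eq:flowv}, \eqref{eq:flowa} starting from $a_1$ and from any initial density $\tilde v_1$ with $\mor{\tilde v_1-(v_1^\flat)^h}_1\le C$. Then
\begin{equation}\label{eq:key}
|\partial_La_{L,0}|\lesssim r^CL^{-4}.
\end{equation}
\item[(iii)] If $\sm=0$, then \eqref{eq:key} holds for the flow of $\cL$ uniformly in $\beta_0\le\beta\le\infty$, where $\beta_0$ depends on the order.
\end{itemize}
\end{prop}

Both propositions are proved in Appendix \ref{app:flow}.

\begin{thm}\label{thm:exist}
Let $\cL=\cL^0+\cQ$ as above, with $\sm=0$. Then the adiabatic limit $\omega^{\infty,1}$ exists and is a ground state for $\tau^1$. For every adiabatic family, every $A\in\A$ and large $\Lambda=\min(R,\beta)$,
\[
|\omega^{\beta,h_R}(A)-\omega^{\infty,1}(A)|\le C\Lambda^{-3}(\log\Lambda)^C .
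\]
For any bounded $\cL^0$, the condition $\sm=0$ can be achieved by adding a bounded counterterm $\frac12\sum\lambda^n\Phi M_n(\bx)\Phi$.
\end{thm}
\begin{proof}
Let $\bar a_{L,0}$ be the value of $a_{L,0}$ for $h=1$, $\beta=\infty$. By \eqref{eq:key} it has a limit, which we call $\omega^{\infty,1}(A)$. By \eqref{eq:limitL} and \eqref{eq:key},
\[
|\omega^{\infty,1}(A)-\bar a_{L,0}|+|\omega^{\beta,h_R}(A)-a_{L,0}|\lesssim r^CL^{-3}.
\]
Take $L=\Lambda/c'$ with $c'$ large, and $\Lambda$ large compared with $r$. No graph in $a_{L,0}$ can then reach the region where $h_R\ne1$, or wind around $\E_\beta$. So $a_{L,0}=\bar a_{L,0}$, which proves the estimate.

Taking $L=1$ instead and using Proposition \ref{prop:flow}(i) shows that the $\omega^{\beta,h_R}$ are tempered uniformly in $R$ and $\beta\ge\beta_0$. Let $R\to\infty$. The KMS states $\omega^{\beta,1}$ of Theorem \ref{thm:gap} are then uniformly tempered and converge to $\omega^{\infty,1}$, so Lemma \ref{lem:closure} applies. The counterterm is obtained recursively from the last sentence of Proposition \ref{prop:mass}.
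\end{proof}

\subsection{The Massless Ground State: The Obstruction}

For a matrix $M$ and a function $\phi$ on $\R^3$ put
\[
J_n(M,\phi)=\int_{\R^{4n}}G^\infty(-x_1)MG^\infty(x_1-x_2)M\cdots MG^\infty(x_n)\prod_{j=1}^n\phi(\bx_j)\,\di x_j .
\]
Convergence and non-vanishing of this integral are the subject of Lemma \ref{lem:chain}.

\begin{prop}\label{prop:growth}
Let $\cL=\cL^0+\cQ$, with $\cL^0$ constant, $\cQ$ a Coulomb tail, and $\sM_j=0$ for $j<k$. Let $s\ge0$, $\gamma=1-ks$, and let $n\ge1$ satisfy $n\gamma>3$. Let $h_R$ be a regular family with $h_R\le\jb\bx^{-s}$, $\supp h_R\subset B_{cR}$, and $R^sh_R(R\bx)\to\phi(\bx)$ almost everywhere. If $A=\int f\,\wick{\Phi_a\Phi_b}\,\di^4x+O(\lambda)$ with $f\in C_0^\infty$, the coefficient of $\lambda^{nk}$ in $\omega^{\infty,h_R}(A)$ is
\[
(-1)^nR^{n\gamma-3}\Big(J_n(\sM_k,\phi^k)_{ab}\int f\,\di^4x+o(1)\Big).
\]
\end{prop}
\begin{proof}
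Run the flow from $a_1$ and from $(v_1-\sm^h)+\zeta\sm^h$, with $h=h_R$ and $\zeta\in\mathbb C$. The true flow is the one with $\zeta=1$. Each factor $\zeta$ comes with at least $\lambda^k$. So the coefficient of $\lambda^{nk}$ in $a_{L,0}$ is a polynomial $\sum_{j\le n}\zeta^jb_j(L)$.

Fix $L$. In computing $\partial_La_{L,0}$ we may restrict the term $\zeta\sm^h$ to $|\bx|\le cL$. Its norm $\mor\cdot_1$ is then at most
\[
C|\zeta|\sup_{\ell\ge1}\ell^{-2}\min(\ell,L,R)^{3-ks}\le C|\zeta|\min(L,R)^\gamma .
\]
By Proposition \ref{prop:flow}(i) and (ii), \eqref{eq:key} holds uniformly for $|\zeta|\le\min(L,R)^{-\gamma}$. Cauchy's estimate gives $|b_j'(L)|\lesssim L^{-4}\min(L,R)^{j\gamma}$. Hence, for $j<n$,
\[
|b_j(\infty)|\le C(1+R^{j\gamma-3})(1+\log R)^C=o(R^{n\gamma-3}).
\]

The top coefficient $b_n$ involves only the zeroth order of $a_1$ and $n$ insertions of $\frac12h^k\Psi\sM_k\Psi$. For these quadratic data the flow produces a chain with lines $G_L^\infty-G_1^\infty$. So, with $D=(1-\theta)G^\infty$, $b_n(\infty)$ is $(-1)^n$ times the value of the zeroth order kernel $A_2$ on
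\[
\Xi_R(y,y')=\int D(y-x_1)\sM_kD(x_1-x_2)\cdots\sM_kD(x_n-y')\prod_jh_R(\bx_j)^k\di x_j .
\]
Substitute $x_j\to Rx_j$. For $y$ in a compact set, $R^3|(\partial^ID)(y-Rx)|\le C_I|x|^{-3}$. For $x\ne0$, $R^3(\partial^ID)(y-Rx)$ tends to $G^\infty(-x)$ if $I=0$ and to zero otherwise. By Lemma \ref{lem:chain}(i) and dominated convergence, $R^{3-n\gamma}\Xi_R$ tends to the constant $J_n(\sM_k,\phi^k)$, locally uniformly with all derivatives. Constants solve the massless Dirac equation, so $A_2$ takes the value $J_{ab}\int f$ on a constant antisymmetric matrix $J$.
\end{proof}

\begin{thm}\label{thm:iff}
Let $m=0$ and $\beta=\infty$.
\begin{itemize}
\item[(i)] Let $\cL=\cL^0+\cQ$, with $\cL^0$ constant and $\cQ$ a Coulomb tail. The adiabatic limit exists if and only if $\sm=0$. If $\sM_k$ is the first non-zero coefficient, the expectation value of some bilinear field grows like $R^2$ at order $5k$, along some dilated family.
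\item[(ii)] If $\cL^0$ is constant and the time ordered products scale almost homogeneously, then $\sm=0$ if and only if $\cL^0$ contains no mass term.
\item[(iii)] For $\cL=\frac\lambda2\jb\bx^{-s}\Phi M\Phi$ with $M\ne0$ and $s\ge0$, the limit exists if and only if $s\ge1$. For $\cL=\lambda\overline\psi\psi$, the fifth order grows like $R^2$ along every dilated family and every van Hove family.
\end{itemize}
\end{thm}
\begin{proof}
(i) Sufficiency is Theorem \ref{thm:exist}. For necessity apply Proposition \ref{prop:growth} with $s=0$, $n=5$ and $h_R=g(\cdot/R)$, where $g$ is given by Lemma \ref{lem:chain}(iii).

(ii) We first show that $\sm=0$ if there is no mass term. Suppose not. Among all pairs $(T,\cL^0)$ of almost homogeneous time ordered products and constant interactions without mass term, choose one for which the first index $k$ with $\sM_k\ne0$ is smallest. Take $\cQ=0$.

For $\rho\ge1$ let $\sigma_\rho$ be the automorphism $\Phi(x)\mapsto\rho^{-3/2}\Phi(x/\rho)$. It preserves the vacuum, and $\sigma_\rho\tau_t=\tau_{t/\rho}\sigma_\rho$. It maps the Bogoliubov map built from $(T,\cL^0,\chi,h)$ to the one built from $(T^\rho,\cL^\rho,\chi(\rho\,\cdot),h(\rho\,\cdot))$. Here $T^\rho$ has the numerical distributions $\rho^D\mathsf t(\rho\,\cdot)$, and $\cL^\rho$ arises by multiplying each monomial of dimension $D$ by $\rho^{4-D}$. The generator $K$ is mapped to $\rho^{-1}$ times the new generator. Rescaling the imaginary times in \eqref{eq:graphs} thus shows that $\sigma_\rho$ also intertwines the two ground states.

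The pair $(T^\rho,\cL^\rho)$ belongs to the same class. Compute its coefficients $\sM_j^\rho$ with the original $\chi$. By minimality $\sM^\rho_j=0$ for $j<k$. All monomials in $\cL^0$ have $D\ge4$, so $\sM_k^\rho$ is a polynomial in $\rho^{-1}$ and $\log\rho$. Hence
\begin{equation}\label{eq:polylog}
|\sM_k^\rho|\le C(1+\log\rho)^C .
\end{equation}

Let $h_R=g(\cdot/R)$ and $F=\int f\,\wick{\Phi_a\Phi_b}$, with $\int f=1$ and $\supp f\subset\{t>0\}$. By the above and \eqref{eq:chi}, the expectation value of the interacting field $F$ for the data $(T,\cL^0,\chi,h_R)$ equals that of $\sigma_\rho F$ for the data $(T^\rho,\cL^\rho,\chi,h_{R/\rho})$. The test function of $\sigma_\rho F$ is $\rho f(\rho\,\cdot)$, with integral $\rho^{-3}$. Both interacting fields are independent of $R$ for large $R$. Apply Proposition \ref{prop:growth} to both sides at order $5k$ and let $R\to\infty$ at fixed $\rho$. This gives
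\[
J_5(\sM_k,g^k)=\rho^{-5}J_5(\sM_k^\rho,g^k).
\]
By \eqref{eq:polylog} the right side tends to zero as $\rho\to\infty$. Since $g$ is arbitrary, Lemma \ref{lem:chain}(iii) forces $\sM_k=0$, a contradiction.

Conversely, let $\frac12\lambda^k\Phi M\Phi$ be the first non-zero mass term of $\cL^0$. By what was just proved and Proposition \ref{prop:mass}, $\sM_k=-M\ne0$.

(iii) For $s\ge1$ use Theorem \ref{thm:exist} with $\cL^0=0$. For $s<1$, the given interaction with cutoff $g(\cdot/R)$ is the constant interaction $\frac\lambda2\Phi M\Phi$ with the regular family $h_R=\jb\bx^{-s}g(\bx/R)$. Here $\sM_1=-M$ and $\phi=|\bx|^{-s}g$. Choose $n$ odd with $n(1-s)>3$, and apply Proposition \ref{prop:growth} and Lemma \ref{lem:chain}(iii). For $\overline\psi\psi$ use Lemma \ref{lem:chain}(ii), with $\phi=g$ or with $\phi$ the indicator function of $B_1$.
\end{proof}

\section{Linear Response and Optimality of the Rates}\label{sec:response}

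\begin{prop}\label{prop:sharp}
Let $A=\int f\,\wick{\overline\psi\psi}\,\di^4x$, with $0\le f\in C_0^\infty$ and $\int f=1$, and let $\delta_R$ be the first order coefficient of $\omega^{\beta,1}(A)-\omega^{\beta,h_R}(A)$. Then, for some $c>0$ and all large $R$,
\[
|\delta_R|\ge cR^{-3}e^{-2\kappa R}
\]
in each of the following cases:
\begin{itemize}
\item $\kappa>0$, $\cL=\lambda\overline\psi\psi$, and any van Hove family;
\item $\kappa=0$, $\cL=\lambda\partial_1(\overline\psi\psi)$, and a suitable dilated family.
\end{itemize}
\end{prop}
\begin{proof}
Consider the response to a generator $-\int\dot\chi\,\phi\,\wick{\overline\psi\psi}$, with $\phi(\bx)$ supported far from the origin. It involves the truncated two-point function of $\wick{\overline\psi\psi}$ integrated over imaginary time. By the KMS condition, the derivative of this integral in the real time difference is the expectation value of a commutator, which vanishes at spacelike separation. So the real times drop out, also in the limit $\beta\to\infty$. The response is $\int f(t,\by)\phi(\bx)\xi(\bx-\by)\,\di t\,\di\by\,\di\bx$, where by \eqref{eq:resolvent}
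\[
\xi(\bz)=-\frac1{2\beta}\sum_\nu\tr\big[\gamma^0\hat G_\nu(-\bz)\gamma^0\hat G_\nu(\bz)\big]=\frac1{4\pi^2\beta}\sum_\nu\frac{e^{-2E_\nu|\bz|}}{|\bz|^2}\Big(2\nu^2+\frac{2E_\nu}{|\bz|}+\frac1{|\bz|^2}\Big).
\]
For $\beta=\infty$, $\frac1\beta\sum_\nu$ stands for $\int\frac{\di\nu}{2\pi}$. All terms are positive. Keeping only $\nu=\pi/\beta$, or $|\nu|\le1/|\bz|$ if $\beta=\infty$, gives $\xi(\bz)\ge c|\bz|^{-5}e^{-2\kappa|\bz|}$ for $|\bz|\ge1$. In the first case, $\delta_R$ is the response to $\phi=1-h_R$, and the claim follows.

In the second case $\xi=c|\bz|^{-5}$. The first order of $\omega^{\infty,h_R}(A)$ is the response to $\phi=-\partial_1h_R$, namely
\[
-cR^{-3}\Big(\int\partial_1g(\bx)\,|\bx|^{-5}\di\bx+o(1)\Big).
\]
The integral is positive when $g$ is a radial cutoff plus a disjoint non-negative bump in $\{x^1>0\}$.
\end{proof}

\appendix
\section{Proof of Propositions \ref{prop:mass} and \ref{prop:flow}}\label{app:flow}

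We use three properties of the norms. First, the test function norm controls mixed derivatives, so the norm of a tensor product of functionals is at most the product of their norms. For any scale $l$ and any $p\ge0$ this gives
\begin{equation}\label{eq:N1}
\|(\Delta_LF)_p\|_l\le C|\dot G_L|_l\|F_{p+2}\|_l,\qquad\|\Gamma_L(F,F')\|_l\le C|\dot G_L|_l\|F\|_l\|F'\|_l .
\end{equation}
For even functionals, $\Gamma_L(F,F')$ has no field independent part, and it vanishes if the supports are more than $L$ apart. For $\beta=\infty$ we have $\dot G_L(x)=L^{-4}\eta(x/L)$ with $\eta=-(x\cdot\nabla\theta)G^\infty\in C_0^\infty$. Hence $|\dot G_L|_L\le C/L$.

Second, for $l\le L$ the definitions give
\begin{equation}\label{eq:N2}
\|F_p\|_L\le(l/L)^{3p/2}\|F_p\|_l,\qquad\text{and hence}\qquad\mor w_L\le\mor w_l .
\end{equation}

Third, for $\beta=\infty$ let $\Loc_xF$ be the quadratic functional $f\mapsto F_2(f(x,x))$, where $f(x,x)$ is regarded as a constant function. If $F$ is even and supported within distance $cl$ of $x$, then
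\begin{equation}\label{eq:N3}
\|\Loc_xF\|_L\le(l/L)^3\|F\|_l\quad\text{for all }L,\qquad\|F-\Loc_xF\|_L\le C(l/L)^4\|F\|_l\quad\text{for }L\ge l .
\end{equation}
The first bound is immediate. For degrees $p\ge4$ the second follows from \eqref{eq:N2}. For $p=2$, multiply $f-f(x,x)$ by a cutoff function of scale $l$ that equals $1$ near the support of $F_2$. By the mean value theorem the product has norm $|\cdot|_l$ at most $C(l/L)^4|f|_L$.

All inductions below run upwards in the order and, at fixed order, downwards in the degree.

\begin{proof}[Proof of Proposition \ref{prop:mass}]
Write $G_1^\infty=G^\infty-(1-\theta)G^\infty$, where the last term is smooth with bounded derivatives. Lemmata \ref{lem:K} and \ref{lem:uv} then give $\sup_x\|\bar v(x)\|_1\le C$. Let $\dot v^\flat_l(x)$ be the right side of \eqref{eq:flowv} evaluated on $v^\flat_l$. Define recursively
\begin{equation}\label{eq:flat}
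v_L^\flat(x)=(1-\Loc_x)\Big(\bar v(x)+\int_1^L\dot v_l^\flat(x)\di l\Big)-\int_L^\infty\Loc_x\dot v^\flat_l(x)\,\di l .
\end{equation}
The last term is supported at $x$, so $v_L^\flat(x)$ is supported within distance $cL$ of $x$. By the induction hypothesis and \eqref{eq:N1}, the component of $\dot v_L^\flat(x)$ under consideration has norm $\|\cdot\|_L\lesssim L^{-1}L^{-4}+L^{-1}L^4L^{-8}\lesssim L^{-5}$. By \eqref{eq:N3} the last integral in \eqref{eq:flat} converges, and the same component of $v_L^\flat(x)$ has norm at most
\[
CL^{-4}+C\int_1^L\Big(\frac lL\Big)^4\frac{(1+\log l)^C}{l^5}\di l+C\int_L^\infty\Big(\frac lL\Big)^3\frac{(1+\log l)^C}{l^5}\di l\lesssim L^{-4}.
\]
This closes the induction. The family \eqref{eq:flat} solves \eqref{eq:flowv}, with $v_1^\flat=\bar v-\sm$ and
\[
\sm(x)=\Loc_x\bar v(x)+\int_1^\infty\Loc_x\dot v_l^\flat(x)\,\di l .
\]
This defines antisymmetric matrices $\sM_n$, polynomial in the first $n$ coefficients of $\bar v$.

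The construction commutes with translations. So $\sM_n$ does not depend on $u$, and $\sM_n(\bx)$ is the value of $\sM_n(0)$ for the translated coefficients. By Lemma \ref{lem:K} and the estimates above, $\sM_n(0)$ is a finite sum of multilinear forms in the coefficient functions, bounded in a uniform $C^{N_0}$ norm. Therefore $\sM_n$ is smooth and bounded with all derivatives, and it is constant if $\cL^0$ is.

Consider the antilinear map that reverses products and sends $\Psi(u,\bx)$ to $\Psi(-u,\bx)$. It commutes with all our contractions, since each line satisfies $G(u,\bx)^\dagger=G(u,-\bx)$. It sends $\cK(u,\bx)$ to $\cK(-u,\bx)$, since $\cK(\bx)$ is hermitian. So it sends $\sm(u,\bx)$ to $\sm(-u,\bx)$, which means $\sM_n^\dagger=\sM_n$.

Finally, adding $\frac12\lambda^n\Phi M\Phi$ leaves the orders below $n$ unchanged. At order $n$ it adds to $\cK(\bx)$ the quadratic term $-\frac12\int\dot\chi\,\wick{\Phi M\Phi}(t,\bx)\di t$. By triangularity, the field dependent part of $\dot v_l^\flat$ at order $n$ is unchanged. Since constants solve the field equation and $\int\dot\chi=1$, $\Loc_x$ maps the added term to $-\frac12\Psi M(\bx)\Psi$.
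\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flow}]
(i) The vertices in $a_1$ lie within distance $r+c$ of the origin. After cutting the circle as in Proposition \ref{prop:graph}, $G_1^\beta-G^\infty$ is smooth with bounded derivatives. Lemmata \ref{lem:K} and \ref{lem:uv} give the bound on $a_1$.

By the same lemmata, $v_1(x)$ is a sum of bounded multilinear expressions in the coefficients of $\cL_h$ restricted to $B(\bx,c)$. Replacing $\cQ$ by $0$ and $h$ by the constant $h(\bx)$ turns it into $\bar v^h(x)$. Thus
\[
\|v_1(x)-\bar v^h(x)\|_1\le C\big(\jb\bx^{-1}+\|\nabla h\|_{C^{N_0}(B(\bx,c))}\big).
\]
By the Sobolev inequality and \eqref{eq:regular}, the right side has integral at most $C\ell^2$ over any ball of radius $\ell\ge1$ in $\R^3$. Its integral over such a ball in $\R^4$ is therefore at most $C\ell^3$.

(ii) Let $v_L$ be the solution with initial value $\tilde v_1$, and put $w_L=(v^\flat_L)^h$ and $d_L=v_L-w_L$. Denote by $v_L^{\flat,i}$ the coefficient of $\lambda^i$ in $v_L^\flat$. Subtracting the flow equations gives
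\begin{align*}
\partial_Ld_L(x)={}&\Delta_Ld_L(x)-\frac12\int\Gamma_L\big(d_L(x),v_L(y)\big)\di y-\frac12\int\Gamma_L\big(w_L(x),d_L(y)\big)\di y\\
&-\frac12\sum_{i,j\ge1}\lambda^{i+j}h(\bx)^i\int\big(h(\by)^j-h(\bx)^j\big)\Gamma_L\big(v_L^{\flat,i}(x),v_L^{\flat,j}(y)\big)\di y .
\end{align*}
All integrals are over $|y-x|\le cL$. We prove by induction that $\mor{d_L}_L\lesssim1$. Together with Proposition \ref{prop:mass}, this bound implies
\begin{equation}\label{eq:vbound}
\sup_z\int_{|y-z|\le L}\|v_L(y)\|_L\,\di y\lesssim1 .
\end{equation}

We claim that each of the four terms has norm $\mor\cdot_L\lesssim L^{-1}$. For the first two this follows from \eqref{eq:N1}, \eqref{eq:vbound} and the induction hypothesis. The third has pointwise norm $\lesssim L^{-5}\int_{|y-x|\le cL}\|d_L(y)\|_L\di y$. Its integral over $|x-z|\le\ell$ is $\lesssim L^{-1}\int_{|y-z|\le(1+c)\ell}\|d_L(y)\|_L\di y$, which suffices. The fourth has pointwise norm $\lesssim L^{-9}\int_{|y-x|\le cL}|h(\by)-h(\bx)|\di y$. For $|\mathbf a|\le cL$ and $\ell\ge L$, condition \eqref{eq:regular} gives
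\[
\int_{|x-z|\le\ell}|h(\bx+\mathbf a)-h(\bx)|\,\di x\le2\ell|\mathbf a|\int_{B(\bz,\ell+|\mathbf a|)}|\nabla h|\le CL\ell^3 .
\]
So the fourth term has norm $\mor\cdot_L\lesssim(L/\ell)^3L^{-9}L^4L\ell^3=L^{-1}$, and the claim holds. By \eqref{eq:N2},
\[
\mor{d_L}_L\le\mor{d_1}_1+\int_1^L\mor{\partial_ld_l}_l\,\di l\lesssim1,
\]
which closes the induction.

In \eqref{eq:flowa}, the range of $y$ is covered by $Cr^4$ balls of radius $L$. We show by induction that $\|a_L\|_L\lesssim r^CL^{-3}$. By \eqref{eq:N1} and \eqref{eq:vbound}, the component of $\partial_La_L$ under consideration has norm $\|\cdot\|_L\lesssim r^CL^{-4}$. By \eqref{eq:N2}, the same component of $a_L$ then has norm $\lesssim r^C\big(L^{-3}+\int_1^L(l/L)^3l^{-4}\di l\big)\lesssim r^CL^{-3}$. Finally $\partial_La_{L,0}=(\Delta_La_L)_0$, so \eqref{eq:N1} gives \eqref{eq:key}.

(iii) For $\beta=\infty$ combine (i) and (ii). Let $\beta<\infty$. The norms are now taken over antiperiodic test functions, and \eqref{eq:N1} and \eqref{eq:N2} still hold. Put $L_0=\beta/\beta_0\ge1$, with $\beta_0$ large.

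For $L\le L_0$, the supports entering $v_1(x)$ and \eqref{eq:flowv} have diameter much smaller than $\beta$, so only one image of each line contributes. Hence $v_L(x)$ is the restriction of the zero temperature functional, and it satisfies \eqref{eq:vbound}. Also $|\dot G_L|_L\le C/L$. The last paragraph of (ii) gives $\|a_L\|_L\lesssim r^CL^{-3}$ and \eqref{eq:key} in this range.

For $L\ge L_0$, $\dot G_L(x)=L^{-4}\sum_j(-1)^j\eta((u+j\beta)/L,\bx/L)$ is an alternating sum with step $\beta/L$. By Poisson summation it is smaller than any power of the step, with all derivatives. In particular
\[
|\dot G_L|_{L_0}\le CL^{-1}(L_0/L)^5 .
\]
Now keep the norm $\|\cdot\|_{L_0}$ fixed. The ranges of $y$ in \eqref{eq:flowv} and \eqref{eq:flowa} are covered by $C(L/L_0)^4$ and $Cr^4(L/L_0)^4$ balls of radius $L_0$, and $\int_{L_0}^\infty L^{-1}(L_0/L)\,\di L=1$. The same induction shows that, for all $L\ge L_0$,
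\[
\sup_z\int_{|y-z|\le L_0}\|v_L(y)\|_{L_0}\di y\lesssim1,\qquad\|a_L\|_{L_0}\lesssim r^CL_0^{-3}.
\]
Therefore $|\partial_La_{L,0}|\lesssim r^CL^{-1}(L_0/L)^5L_0^{-3}\le r^CL^{-4}$.
\end{proof}

\section{Technical Lemmata}

The first lemma is a uniform version, with uncontracted legs, of the microlocal argument in \cite[Proposition 8]{FL} and \cite[Appendix B]{Gal}.

\begin{lem}\label{lem:uv}
Let $m\ge0$ and let $\B$ be bounded. Then $\B\cdot\B$ is bounded. Moreover, for each $n$ there are $C,N$ with the following property. Let $A_0,\dots,A_n\in\B$ be localized in balls $B^{(j)}$ of radius at most $r$, and place one kernel of each at distinct times $u_j\in\R$. Let $F$ arise by contracting with $G^\infty$ some pairs of legs at different vertices. Then
\[
|F(f)|\le Cr^C\|f\|_{C^N(\mathcal U)},
\]
where $\mathcal U$ is the set on which each remaining leg of the vertex $j$ is at time $u_j$ and within distance $\frac14$ of $B^{(j)}$.
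\end{lem}
\begin{proof}
Relabel so that $u_0<\dots<u_n$. A line between $i<j$ is
\[
\int\frac{\di\bq}{(2\pi)^3}\,e^{i\bq\cdot(\bx-\by)}e^{-(u_j-u_i)\sqrt{\bq^2+m^2}}\,\Pi_+(\bq).
\]
Since $\Pi_+(\bq)^T=\Pi_-(-\bq)$, it enters the vertex $i$ with sign $+$ and the vertex $j$ with sign $-$. Bound the real exponential by $1$, and give the remaining legs momenta $\bq_\pm$ of definite signs. Let $P_j$ collect all momenta of sign $+$ at the vertex $j$. Up to sign, those of sign $-$ belong to $\bq_-$ or to $P_0,\dots,P_{j-1}$.

Given $N$, apply \eqref{eq:E} at the vertices $j=n,n-1,\dots,0$ in turn, with decay exponent $N_j=N+\sum_{i>j}N_i'$. The product of the vertex factors is then at most $C\jb{\bq_-}^{N'}\prod_j\jb{P_j}^{-N}$ for some $N'$. Every internal momentum occurs in some $P_j$. Integrating over the internal momenta shows that $F$ satisfies \eqref{eq:E}, uniformly in the times and in the $A_j$.

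By Wick's theorem, the kernels of $A_0A_1$ are sums of the same integrals with $u_0=u_1$. This proves the first claim. For the second, multiply $f$ by a cutoff function supported in $\mathcal U$ and equal to $1$ near the support of $F$. Then use Parseval's identity and the polynomial bound on $\hat F$.
\end{proof}

In part (iii) of the next lemma we isolate one ordering of the vertices by a pole at vanishing signed perimeter. The device is analogous to the total energy singularity of momentum space correlators \cite{Raj}.

\begin{lem}\label{lem:chain}
Let $m=0$, $0\le s<1$ and $n(1-s)>3$.
\begin{itemize}
\item[(i)] With $x_0=x_{n+1}=0$, the function $\prod_{j=0}^n|x_j-x_{j+1}|^{-3}\prod_{j=1}^n|\bx_j|^{-s}$ is integrable over $(\R\times B_c)^n$ for every $c$.
\end{itemize}
Let in addition $n$ be odd and let $M\ne0$ be hermitian.
\begin{itemize}
\item[(ii)] If $M$ anticommutes with $\alpha_1,\alpha_2,\alpha_3$, then $\tr MJ_n(M,\phi)\ne0$ for every bounded, compactly supported $\phi\ge0$ equal to $1$ near $0$.
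\item[(iii)] For every $k\ge1$ there is $g\in C_0^\infty(\R^3;[0,1])$, equal to $1$ on $B_1$, with $J_n(M,|\bx|^{-s}g^k)\ne0$.
\end{itemize}
\end{lem}
\begin{proof}
(i) The $\bx_j$ are bounded, so we may increase $s$. Thus assume that $\gamma=1-s$ satisfies $n\gamma=3+\delta$ with $0<\delta<\gamma$. For $\gamma<b\le3$,
\[
\int_{\R^4}|x-y|^{-3}|\by|^{-s}|y|^{-b}\,\di y\le C|x|^{\gamma-b}.
\]
By homogeneity it suffices to check this for $|x|=1$. There the integral converges uniformly: near $x$ because $s<1$, near $0$ because $b+s<4$, and at infinity because $b>\gamma$. Use this bound for $x_n,\dots,x_2$, with $b=3,3-\gamma,\dots,3-(n-2)\gamma$. The last value is $2\gamma-\delta>\gamma$. What remains is $\int_{\R\times B_c}|x|^{-3+\delta-\gamma}|\bx|^{-s}\di x$, which is finite.

(ii) Write $n=2j+1$. For $\nu\ne0$, the convolution operator $Z_\nu=M(H-i\nu)^{-1}$ is non-zero and anti-self-adjoint, because $MH=-HM$. So $S_\nu=(Z_\nu\phi)^jZ_\nu$ satisfies $S_\nu^*=(-1)^{j+1}S_\nu$. Fourier transformation in time gives
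\[
\tr MJ_n(M,\phi)=\int\frac{\di\nu}{2\pi}\int\phi(\bx)\tr\big[S_\nu(0,\bx)S_\nu(\bx,0)\big]\di\bx=(-1)^{j+1}\int\frac{\di\nu}{2\pi}\int\phi(\bx)\,\|S_\nu(\bx,0)\|_{\mathrm{HS}}^2\,\di\bx .
\]
The integrals may be interchanged. Indeed $|\hat G_\nu(\bx)|\le C|\bx|^{-2}e^{-|\nu||\bx|/2}$, so Young's inequality with exponent $(n+1)/n$ bounds the spatial integrals by $C\jb\nu^{2-n}$, and $n\ge5$.

For $\nu>0$ we have $\hat G_\nu(\bx)=\nu^2\hat G_1(\nu\bx)$, with $\hat G_1\in L^1$. By dominated convergence, $\nu^{j-2}S_\nu(\bx/\nu,0)$ tends in $L^1$, as $\nu\to\infty$, to the kernel of $Z_1^{j+1}\ne0$. The inner integral on the right is therefore positive for large $\nu$.

(iii) By dilation it is enough to find $g$ equal to $1$ near $0$. Suppose that there is none. For distinct points of $\R^3$ put
\[
\Theta(\bx_0,\dots,\bx_n)=\sum_{\varpi}\int\frac{\di\nu}{2\pi}\tr\big[M\hat G_\nu(\bx_0-\bx_{\varpi(1)})M\hat G_\nu(\bx_{\varpi(1)}-\bx_{\varpi(2)})\cdots M\hat G_\nu(\bx_{\varpi(n)}-\bx_0)\big],
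\]
the sum being over permutations of $\{1,\dots,n\}$. Then
\begin{equation}\label{eq:Theta}
n!\,\tr MJ_n(M,\phi)=\int\Theta(0,\bx_1,\dots,\bx_n)\prod_j\phi(\bx_j)\,\di\bx_j .
\end{equation}
Take $g=g_0+\sum_{j=1}^nt_jg_j$, with $t_j\in[0,1]$, disjoint supports, and $g_0=1$ near $0$. The coefficient of $(t_1\cdots t_n)^k$ in \eqref{eq:Theta} must vanish. Letting the bumps $g_1,\dots,g_n$ concentrate, and using translation invariance, we find $\Theta\equiv0$. If $M$ anticommutes with all $\alpha_j$, this contradicts (ii).

Otherwise there is a unit vector $\mathbf e$ such that $M$ does not anticommute with $\ba\cdot\mathbf e$. Put $Q_\pm=\frac12(1\pm\ba\cdot\mathbf e)$. At least one of the hermitian matrices $Q_\pm MQ_\pm$ is non-zero. Since $n+1$ is even,
\begin{equation}\label{eq:positive}
q\coloneqq\sum_\pm\tr(Q_\pm MQ_\pm)^{n+1}>0 .
\end{equation}

Each term of $\Theta$ belongs to an oriented polygon through all the points. Let $r_{ij}=|\bx_i-\bx_j|$ and let $\ell$ be the perimeter of the polygon. By \eqref{eq:resolvent}, the integral over $\nu$ is a polynomial of degree at most $n+2$ in $1/\ell$, whose coefficients are polynomials in the $\bx_i$ and the $1/r_{ij}$. Its top term is
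\begin{equation}\label{eq:top}
\frac{c_n}{\ell^{n+2}}\sum_\pm\tr\prod_{(i,j)}\frac M{r_{ij}}\Big(\pm1+\frac{\ba\cdot(\bx_i-\bx_j)}{r_{ij}}\Big),\qquad c_n\ne0,
\end{equation}
where the product runs over the edges in their order.

Thus $\Theta$ belongs to the field generated over $\mathbb C(\bx_0,\dots,\bx_n)$ by the $r_{ij}$. The $r_{ij}^2$, $i<j$, are pairwise non-proportional quadratic forms of rank three. They are irreducible, so no non-empty product of distinct ones is a square. The field therefore has an automorphism that changes the sign of $r_{0n}$ and fixes the other $r_{ij}$. Consequently the identity $\Theta=0$ survives the replacement $r_{0n}\to-r_{0n}$.

After this replacement, a polygon without the edge $\{0,n\}$ keeps its perimeter. For a polygon with that edge, $\ell$ becomes the length of a path from $\bx_0$ to $\bx_n$ through all the points, minus $|\bx_0-\bx_n|$. This is positive if the points are not collinear. Let $\bx_j\to-j\mathbf e$ through non-collinear configurations. Then $\ell\to0$ only for the polygon $0,1,\dots,n$ and its reverse, which have the same $\ell$. All other terms remain bounded.

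For the first of these two polygons every vector $(\bx_i-\bx_j)/r_{ij}$ tends to $\mathbf e$, including that of the closing edge, whose sign was changed. For the second every such vector tends to $-\mathbf e$. By \eqref{eq:top}, $\ell^{n+2}$ times either term tends to $-2^{n+1}c_nq/n$. Their sum is non-zero by \eqref{eq:positive}. This contradicts $\Theta=0$.
\end{proof}

\begin{thebibliography}{GMP21}
\bibitem[Ant17]{Ant} G. Antinucci. \emph{Interacting fermions on the half-line: boundary counterterms and boundary corrections}. arXiv:1701.05356.
\bibitem[AGG23]{AGG} G. Antinucci, A. Giuliani, R. L. Greenblatt. Energy correlations of non-integrable Ising models: the scaling limit in the cylinder. \emph{Commun. Math. Phys.} 397 (2023).
\bibitem[Ara73]{Ara} H. Araki. Relative Hamiltonian for faithful normal states of a von Neumann algebra. \emph{Publ. RIMS} 9 (1973).
\bibitem[BDP20]{BDP} J. Braga de G\'oes Vasconcellos, N. Drago, N. Pinamonti. Equilibrium states in thermal field theory and in algebraic quantum field theory. \emph{Ann. Henri Poincar\'e} 21 (2020). arXiv:1906.04098.
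\bibitem[BS15]{BS} D. C. Brydges, G. Slade. A renormalisation group method, I and II. \emph{J. Stat. Phys.} 159 (2015).
\bibitem[DHP17]{DHP} N. Drago, T.-P. Hack, N. Pinamonti. The generalised principle of perturbative agreement and the thermal mass. \emph{Ann. Henri Poincar\'e} 18 (2017). arXiv:1502.02705.
\bibitem[Duc18]{Duch} P. Duch. Weak adiabatic limit in quantum field theories with massless particles. \emph{Ann. Henri Poincar\'e} 19 (2018). arXiv:1801.10147.
\bibitem[D\"ut19]{Due} M. D\"utsch. \emph{From Classical Field Theory to Perturbative Quantum Field Theory}. Birkh\"auser, 2019.
\bibitem[EG73]{EG} H. Epstein, V. Glaser. The role of locality in perturbation theory. \emph{Ann. Inst. H. Poincar\'e A} 19 (1973).
\bibitem[FF94]{FF} W. Florkowski, B. L. Friman. Spatial dependence of the finite temperature meson correlation function. \emph{Z. Phys. A} 347 (1994).
\bibitem[FL14]{FL} K. Fredenhagen, F. Lindner. Construction of KMS states in perturbative QFT and renormalized Hamiltonian dynamics. \emph{Commun. Math. Phys.} 332 (2014). arXiv:1306.6519.
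\bibitem[Gal24]{Gal} S. Galanda. Perturbative construction of equilibrium states for interacting fermionic field theories. arXiv:2404.06249.
\bibitem[GMP21]{GMP} A. Giuliani, V. Mastropietro, M. Porta. Anomaly non-renormalization in interacting Weyl semimetals. \emph{Commun. Math. Phys.} 384 (2021). arXiv:1907.00682.
\bibitem[KK94]{KK} G. Keller, C. Kopper. Perturbative renormalization of massless $\phi^4_4$ with flow equations. \emph{Commun. Math. Phys.} 161 (1994).
\bibitem[Low76]{Low} J. H. Lowenstein. Convergence theorems for renormalized Feynman integrals with zero-mass propagators. \emph{Commun. Math. Phys.} 47 (1976).
\bibitem[Mas14]{Mas} V. Mastropietro. Weyl semimetallic phase in an interacting lattice system. arXiv:1405.6844.
\bibitem[Pol84]{Pol} J. Polchinski. Renormalization and effective Lagrangians. \emph{Nucl. Phys. B} 231 (1984).
\bibitem[Raj12]{Raj} S. Raju. New recursion relations and a flat space limit for AdS/CFT correlators. \emph{Phys. Rev. D} 85 (2012).
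\bibitem[Ste95]{Ste} O. Steinmann. Perturbative quantum field theory at positive temperatures: an axiomatic approach. \emph{Commun. Math. Phys.} 170 (1995).
\bibitem[SW64]{SW} R. F. Streater, A. S. Wightman. \emph{PCT, Spin and Statistics, and All That}. Benjamin, 1964.
\end{thebibliography}

\end{document}
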